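\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{The chromatic number of graphs whose odd holes have the same length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd hole is an induced cycle of odd length at least 5. Wu, Xu and Xu proved that a graph of girth at least 7 is 3-colorable if all its odd holes have length 7. Chen conjectured that a triangle-free graph is 3-colorable whenever all its odd holes have the same length $k$. This fails for $k=5$, and is known for graphs of girth $k$. We prove the conjecture for all graphs of girth at least 7, and for all $k\ge 19$ with no further condition on the girth. We also show that these graphs have a homomorphism to the odd cycle $C_n$ when $k\ge 16n+25$.
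\end{abstract}

\section{Introduction}

All graphs are finite and simple. For vertices $u$ and $v$ of a graph $G$, the notation $u\sim v$ means that they are adjacent, and $d_G(u,v)$, or $d(u,v)$, is their distance. The subgraph induced by $S\subseteq V(G)$ is $G[S]$. Two sets of vertices are {\em anticomplete} if they are disjoint and no edge joins them. A path $P$ has length $\ell(P)$ and interior $P^*$, and $P[u,v]$ is its subpath from $u$ to $v$. A {\em hole} is a chordless cycle with at least four vertices, and an {\em arc} of a hole is a path contained in it.

For an odd integer $k\ge 5$, let ${\cal O}_k$ be the family of triangle-free graphs in which every odd hole has length $k$. The members of ${\cal O}_5$ of girth at least 5 are the {\em pentagraphs}, and the members of ${\cal O}_7$ of girth at least 7 are the {\em heptagraphs}. Chudnovsky and Seymour \cite{CS} showed that pentagraphs are 3-colorable, and Wu, Xu and Xu settled the next case.

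\begin{theorem}\label{hepta}{\em (\cite{WXX})}
If $G$ is a heptagraph, then $\chi(G)\le 3$.
\end{theorem}

They conjectured in \cite{WXX0} that, for every $k$, the graphs of girth $k$ in ${\cal O}_k$ are 3-colorable. This was proved by Rong Chen \cite{Chen} for $k\ge 11$, using his work with Zhou \cite{CZ}, and by Wang and Wu \cite{WW} for $k=9$. Chen proposed that the condition on the girth is unnecessary.

\begin{conjecture}\label{conj}{\em (\cite{Chen})}
For every odd $k\ge 5$, all graphs in ${\cal O}_k$ are $3$-colorable.
\end{conjecture}

The value $k=5$ has to be excluded, since the Gr\"otzsch graph belongs to ${\cal O}_5$ (see \cite{CSS,CX}). For $k\ge 7$, Chudnovsky, Scott and Seymour \cite{CSS} gave a bound on the chromatic number that is exponential in $k$, and a theorem of Ran Chen and Xu \cite{CX} gives the bound $6k+2$ for $k\ge 9$. The latter authors also suggested that the graphs of girth at least $k-1$ in ${\cal O}_k$ may be 4-colorable, and proved this for $k=7$. We know of no earlier bound for ${\cal O}_k$ that is independent of $k$.

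Our main result is the following.

\begin{theorem}\label{main}
Let $G\in{\cal O}_k$. If $G$ has girth at least $7$, or if $k\ge 19$, then $\chi(G)\le 3$.
\end{theorem}

Thus the common length of the odd holes in Theorem~\ref{hepta} may be arbitrary, and Conjecture~\ref{conj} is now decided for all but six values of $k$. For large $k$ we obtain a stronger conclusion.

\begin{theorem}\label{hom}
Let $n\ge 3$ be odd and $k\ge 16n+25$. Then every graph in ${\cal O}_k$ has a homomorphism to the cycle $C_n$.
\end{theorem}

Since $C_k\in{\cal O}_k$, it follows that the supremum of the circular chromatic number over ${\cal O}_k$ is $2+\Theta(1/k)$.

The proofs in \cite{Chen,CS,WXX} look for small cutsets. We use two structural statements of another kind. The first concerns distance levels. Xu, Yu and Zha \cite{XYZ} obtained four colors for pentagraphs by showing that each level is bipartite, and the same idea is used in \cite{CX}. We need to control several consecutive levels at once.

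\begin{theorem}\label{levels}
Let $G\in{\cal O}_k$ be connected, let $r\in V(G)$, and let $L_i=\{v: d(r,v)=i\}$. Let $t$ be an integer.
\begin{itemize}
\item[$(a)$] If $h\ge 0$ and $k\ge 8h+24$, then $G[L_t\cup\cdots\cup L_{t+h}]$ is bipartite.
\item[$(b)$] If $k\ge 19$, then $G[L_t\cup L_{t+1}]$ is bipartite, and so is $G[X\cup L_{t+1}\cup Y]$ for all stable sets $X\subseteq L_t$ and $Y\subseteq L_{t+2}$.
\end{itemize}
\end{theorem}

The second concerns a list $v_1,v_2,\ldots$ of vertices, built as follows. Start with any vertex $v_1$. For $i=1,2,\ldots$, perform the {\em step of $v_i$}: append, in any order, all vertices at distance 2 from $v_i$ which, at the start of the step, are neither listed nor adjacent to a listed vertex. Stop when every listed vertex has had its step. We call the set of listed vertices a {\em greedy set}.

\begin{theorem}\label{greedy}
Let $k\ge 9$, and let $G\in {\cal O}_k$ be connected and of girth at least $7$. Then every greedy set of $G$ is stable and meets every odd hole.
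\end{theorem}

The deductions below join 2-colorings along a separating set that receives extra colors. This is a familiar device; see for instance \cite{Akb}.

\medskip

\noindent{\bf Proof of Theorem~\ref{main}, assuming Theorems~\ref{levels} and \ref{greedy}.} We may suppose that $G$ is connected and not bipartite. Suppose first that $G$ has girth at least 7, so $k\ge 7$. If $k=7$, apply Theorem~\ref{hepta}. If $k\ge 9$, then a greedy set is stable and its deletion leaves a bipartite graph.

Now suppose that $k\ge 19$. For $j\ge 0$, let $I_j$ be one class of a bipartition of $G[L_{3j}\cup L_{3j+1}]$. The set $I=\bigcup_j I_j$ is stable, and $G-I$ has no edge with both ends in $L_{3j}\cup L_{3j+1}$. Hence each cycle of $G-I$ lies in some $L_{3j+1}\cup L_{3j+2}\cup L_{3j+3}$, and meets the first and last of these levels in stable sets. By Theorem~\ref{levels}$(b)$, $G-I$ is bipartite. \qed

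\medskip

\noindent{\bf Proof of Theorem~\ref{hom}, assuming Theorem~\ref{levels}.} We may suppose that $G$ is connected, and we take $V(C_n)=\mathbb{Z}_n$. By Theorem~\ref{levels}$(a)$ with $h=2n$, each $G[L_{(j-1)n}\cup\cdots\cup L_{(j+1)n}]$ has a proper coloring $\phi_j$ with colors 0 and 1. Let $K$ be a component of $G[L_{jn}\cup\cdots\cup L_{(j+1)n}]$. If $\phi_{j+1}=\phi_j$ on $K$, map $K$ by $\phi_j$. Otherwise $\phi_{j+1}=1-\phi_j$ on $K$. In this case give $v\in V(K)\cap L_{jn+i}$ the member of $\{i,i+1\}$ that has the parity of $\phi_j(v)$. Adjacent vertices receive consecutive integers, so reduction modulo $n$ maps $K$ to $C_n$. As $n$ is odd, in both cases the map agrees with $\phi_j$ on $L_{jn}$ and with $\phi_{j+1}$ on $L_{(j+1)n}$. These maps therefore combine to a homomorphism of $G$. \qed

\medskip

Section 2 contains lemmas on paths attached to an odd hole. We prove Theorem~\ref{levels} in Section 3 and Theorem~\ref{greedy} in Section 4.

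\section{Links}

Throughout this section, $G\in{\cal O}_k$ and $C=c_0c_1\cdots c_{k-1}c_0$ is an odd hole of $G$, with indices modulo $k$. A shortest odd closed walk is an induced cycle, so every odd closed walk in $G$ has length at least $k$.

\begin{lemma}\label{iso}
For all $u,v\in V(C)$ we have $d_G(u,v)=d_C(u,v)$. A vertex outside $C$ has at most two neighbors on $C$, and if it has two, then they are at distance $2$ on $C$.
\end{lemma}
\pf A $uv$-path of length less than $d_C(u,v)$ would form, with one of the two arcs between $u$ and $v$, an odd closed walk of length less than $k$. This proves the first statement. As $G$ is triangle-free, the neighbors on $C$ of an outside vertex are thus pairwise at distance 2 on $C$. An odd cycle has no three such vertices. \qed

\medskip

Let $x\notin V(C)$ have a neighbor on $C$. If $c_i$ is its only neighbor on $C$, we call $x$ a {\em pendant} and put $\varepsilon(x)=1$. If its neighbors on $C$ are $c_{i-1}$ and $c_{i+1}$, we call $x$ a {\em clone} and put $\varepsilon(x)=0$. In both cases $\hat x=c_i$ is the {\em position} of $x$. When $x$ is a clone, replacing $\hat x$ by $x$ turns $C$ into another odd hole. So in both cases Lemma~\ref{iso} gives
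\begin{equation}\label{pos}
d_C(c,\hat x)\le d(c,x)+\varepsilon(x)\quad\mbox{for every } c\in V(C).
\end{equation}

Two such vertices $x$ and $y$ are {\em separated} if $d_C(\hat x,\hat y)\ge 2$. A {\em link} is an induced path $P$ whose ends $x,y$ are separated and whose interior is anticomplete to $V(C)$. Its {\em weight} is $w(P)=\ell(P)+\varepsilon(x)+\varepsilon(y)$. A link between two pendants is the interior of a short jump in the sense of \cite{Chen,WXX}, and for graphs of girth $k$ the next lemma appears in \cite{CZ}.

\begin{lemma}\label{weight}
Let $P$ be a link with ends $x,y$. For exactly one arc $A$ between $\hat x$ and $\hat y$, the set $V(P)\cup V(A)$, with the positions of the clones among $x,y$ removed, induces an odd hole. The other arc has length $w(P)$.
\end{lemma}
\pf Both arcs have length at least 2. So for either choice of $A$, the set induces a cycle, of length $w(P)+\ell(A)$. Exactly one of these two lengths is odd, and it equals $k$. \qed

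\medskip

We call this arc the {\em base} of $P$, and denote the odd hole by $C(P)$. A vertex of an arc is {\em deep} in it if its distance along the arc from each end is at least 2.

\begin{lemma}\label{tripod}
Let $P$ be a link with ends $x,y$. Let $S\subseteq V(G)\setminus V(C)$ induce a connected graph, and suppose that exactly one vertex $z\in S$ has a neighbor on $C$, and that $\hat z$ is deep in the base of $P$. If some vertex of $S$ has a neighbor on $P$, then some vertex of $S$ is adjacent to $x$ or $y$.
\end{lemma}
\pf Suppose not. Let $Q$ be a shortest path in $G[S]$ from $z$ to a vertex $u$ with a neighbor on $P$. Then $Q$ is disjoint from $P$, and the neighbors of $u$ on $P$ lie in $P^*$. By Lemma~\ref{iso} applied to $C(P)$, there is $p\in P^*$ such that these neighbors are either $p$ alone or the two neighbors of $p$ on $P$. Put
$$\alpha=\varepsilon(x)+\ell(P[x,p]),\qquad \beta=\varepsilon(y)+\ell(P[p,y]),\qquad m=w(P)=\alpha+\beta.$$
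Following $Q$ and then $P$, we obtain links $P_x$ and $P_y$ from $z$ to $x$ and to $y$, with $w(P_x)-w(P_y)=\alpha-\beta$. This difference has the parity of $m$, and its absolute value is less than $m$ because $\alpha,\beta\ge 1$.

Let $a$ and $b$ be the distances along the base from $\hat z$ to $\hat x$ and to $\hat y$, so that $a+b+m=k$. By Lemma~\ref{weight}, $w(P_x)\in\{a,b+m\}$ and $w(P_y)\in\{b,a+m\}$. The difference is therefore $\pm m$ or $\pm(a-b)$. The former is too large, and the latter has the wrong parity since $k$ is odd. This proves Lemma~\ref{tripod}. \qed

\medskip

If $G$ has girth at least 7, then no odd hole has a clone. Moreover, Lemma~\ref{iso} shows that in this case
\begin{equation}\label{adj}
\mbox{no two adjacent vertices outside $C$ both have neighbors on $C$,}
\end{equation}
as otherwise there is a cycle of length at most 6.

\begin{lemma}\label{edge}
Suppose that $G$ has girth at least $7$. Let $C'$ be an odd hole containing a path $y_0c_0c_1y_1$ with $y_0,y_1\notin V(C)$, such that $D=V(C')\setminus\{y_0,c_0,c_1,y_1\}$ is anticomplete to $V(C)$. Let $Q$ be an induced path from $z$ to $u$, disjoint from $C$ and $C'$, in which $z$ is the only vertex with a neighbor on $C$ and $u$ is the only vertex with a neighbor in $D$. If $\hat z=c_j$ with $3\le j\le k-2$, then both $y_0$ and $y_1$ have neighbors on $Q$.
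\end{lemma}
\pf By symmetry, suppose that $y_0$ has no neighbor on $Q$. The vertex $u$ has exactly one neighbor on $C'$. Following $Q$ and then $C'-\{c_0,c_1\}$ gives a link $P_0$ from $z$ to $y_0$, and $w(P_0)\in\{j,k-j\}$.

If $y_1$ has no neighbor on $Q$ either, we obtain in the same way a link $P_1$ from $z$ to $y_1$, with $w(P_1)\in\{j-1,k-j+1\}$. Counting edges gives $w(P_0)+w(P_1)=k+3+2\ell(Q)$. But the only even values available for this sum are $k-1$ and $k+1$.

So $y_1$ has a neighbor $v$ on $Q$, and $v$ is its only neighbor on $C(P_0)$. Hence $c_1$ is not in the base of $P_0$, which means that $w(P_0)=j$. Let $q=\ell(Q[z,v])+1$. By (\ref{adj}), $q\ge 2$. The path $Q[z,v]$ followed by $y_1$ is a link of weight $q+2$, so $q+2\in\{j-1,k-j+1\}$. The cycle formed by $P_0[v,y_0]$ and $y_0c_0c_1y_1v$ has length $j-q+3$, which is accordingly $6$ or $k+2-2q$. The first contradicts the girth, and the second is odd and less than $k$. This proves Lemma~\ref{edge}. \qed

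\section{Proof of Theorem~\ref{levels}}

Attach a new path of length 2 to $r$ and take its other end as the root. This keeps $G$ in ${\cal O}_k$ and only shifts the levels. So we may suppose that $\{r\}$ is anticomplete to every odd hole. Fix a breadth-first search tree rooted at $r$; the words parent and ancestor refer to this tree.

Suppose that $C=c_0\cdots c_{k-1}c_0$ is an odd hole in one of the subgraphs named in the theorem. For $c\in V(C)$, the {\em port} $x_c$ of $c$ is the ancestor of $c$ nearest to $r$ that has a neighbor on $C$. A port $x$ is different from $r$ and lies outside $C$. If $Q_x$ denotes the tree path from $x$ to $r$, then $V(Q_x)\setminus\{x\}$ is anticomplete to $V(C)$. Since all vertices of $C$ have level at least $t$,
\begin{equation}\label{lev}
\mbox{ports have level at least $t-1$, and their neighbors have level at least $t-2$.}
\end{equation}
For separated ports $x$ and $y$, let $P_{xy}$ be a shortest $xy$-path in $G[V(Q_x)\cup V(Q_y)]$. It is a link.

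\begin{claim}\label{up}
Suppose that some $p\in P_{xy}^*$ has no proper ancestor adjacent to $x$ or $y$. If $z$ is a port and $\hat z$ is deep in the base of $P_{xy}$, then $Q_z$ contains a neighbor of $x$ or $y$.
\end{claim}
\pf Let $S$ consist of $V(Q_z)$ and the proper ancestors of $p$. Then $G[S]$ is connected, $S$ contains a neighbor of $p$, and only $z$ has a neighbor on $C$. Apply Lemma~\ref{tripod}. \qed

\medskip

\noindent{\bf Proof of $(a)$.} As $k\ge 4(2h+6)$, there are vertices $a_1,a_2,a_3,a_4$, in this order on $C$, with pairwise distances at least $2h+6$. Let $x_i$ be the port of $a_i$. By (\ref{lev}) and (\ref{pos}), $d(a_i,x_i)\le h+1$ and $d_C(a_i,\hat x_i)\le h+2$. So the four ports are pairwise separated, and their positions occur in the same cyclic order.

If $Q_{x_j}$ contained a neighbor of $x_i$ with $i\ne j$, then (\ref{lev}) would give $d(a_i,a_j)\le (h+1)+1+(h+2)$, contrary to Lemma~\ref{iso}. Hence the parent of $x_1$ lies in $P_{x_1x_3}^*$ and can serve as $p$ in Claim~\ref{up}. One of $\hat x_2,\hat x_4$ is deep in the base of $P_{x_1x_3}$, and Claim~\ref{up} gives a contradiction. \qed

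\medskip

\noindent{\bf Proof of $(b)$.} Call a vertex of $C$ {\em upper} if it lies in $L_t\cup L_{t+1}$. Of any two consecutive vertices of $C$, at least one is upper. From now on we consider only the ports of upper vertices. They lie in $L_{t-1}\cup L_t$.

Call a port $y$ {\em special} if it is a pendant and $d(y,c)=2$ for some $c\in V(C)$ with $d_C(c,\hat y)=3$. Let $c$ be upper. Then $d(c,x_c)\le 2$, and equality implies $x_c\in L_{t-1}$. By (\ref{pos}), and since there is no closed walk of length 5,
\begin{equation}\label{reach}
d_C(c,\hat x_c)\le
\begin{cases}
3 & \mbox{if $x_c$ is special,}\\
2 & \mbox{if $x_c$ is a clone in $L_{t-1}$,}\\
1 & \mbox{otherwise.}
\end{cases}
\end{equation}

\begin{claim}\label{base}
Let $x,y$ be separated nonadjacent ports, and let $A$ be the base of $P_{xy}$. Then $\ell(A)\le 10$, and every port whose position is deep in $A$ is adjacent to $x$ or $y$.
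\end{claim}
\pf We first check that Claim~\ref{up} applies. Let $p$ be a vertex of $P_{xy}^*$ of least level. If this level is at most $t-2$, then $p$ is as required by (\ref{lev}). Otherwise $P_{xy}^*\subseteq L_{t-1}$, and we may suppose that $p$ is the parent of $x\in L_t$. The only possible edge between $\{x,y\}$ and the proper ancestors of $p$ joins $y$ to the parent of $p$, and requires $y\in L_{t-1}$. But then $P_{xy}^*=\{p\}$, and this edge lies in a triangle.

Suppose that $\ell(A)\ge 11$. Then $A$ has an upper vertex $c$ at distance at least 5 along $A$ from both ends. By (\ref{reach}), $\hat x_c$ is deep in $A$. By Claim~\ref{up}, some ancestor of $c$ is adjacent to $x$ or $y$, say to $x$. Now (\ref{lev}) gives $d(c,x)\le 4$, contrary to Lemma~\ref{iso} for $C(P_{xy})$. So the first assertion holds for all separated nonadjacent ports.

Let $z$ be a port with $\hat z$ deep in $A$. By Claim~\ref{up}, we may suppose that $Q_z$ contains a neighbor of $x$. Then $\ell(P_{xz})\le 3$ by (\ref{lev}), so the base of $P_{xz}$ has length at least $k-5>10$. By the first assertion, $z\sim x$. \qed

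\begin{claim}\label{special}
No port is special.
\end{claim}
\pf Let $y$ be any special port, and number $C$ so that $\hat y=c_0$ and $d(y,c_3)=2$. We show that
\begin{equation}\label{nine}
\mbox{if a port $z$ has position $c_j$ with $4\le j\le 9$, then $j=9$ and $k=19$.}
\end{equation}
The weight of $P_{yz}$ is $j$ or $k-j$, so $y$ and $z$ are nonadjacent. Its base is not $c_0c_1\cdots c_j$, since otherwise $y$ and $c_3$ would be at distance 4 on $C(P_{yz})$. Thus $k-j\le 10$ by Claim~\ref{base}, and (\ref{nine}) follows.

Next we show that
\begin{equation}\label{two}
\mbox{every upper vertex is within distance 2 of the position of some port.}
\end{equation}
If this fails for $c$, then $x_c$ is special, and we may number $C$ so that $\hat x_c=c_0$ and $c=c_3$. By the choice of $c$ and by (\ref{nine}), none of $c_1,\ldots,c_8$ is the position of a port. One of $c_4,c_5$ is upper, contrary to (\ref{reach}).

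Return to the special port $y$. One of $c_6,c_7$ is upper, so (\ref{two}) and (\ref{nine}) show that $k=19$ and some port $z$ has position $c_9$. The base of $P_{yz}$ is $c_9c_{10}\cdots c_{18}c_0$. One of $c_{14},c_{15}$ is upper, so some port $z'$ has position $c_i$ with $12\le i\le 17$. By Claim~\ref{base}, $z'$ is adjacent to $y$ or $z$. But $z'$ has a neighbor in $\{c_{i-1},c_i\}$, which is at distance at least 3 from $y$ on $C(P_{yz})$. It also has a neighbor in $\{c_i,c_{i+1}\}$, which is at distance at least 3 from $z$ on $C(P_{yz})$. This contradicts Lemma~\ref{iso}, and proves Claim~\ref{special}. \qed

\medskip

If two separated ports were adjacent, they would form a link of weight 2 or 3. By Lemma~\ref{weight}, one of them would be a pendant $y$, and the other would have a neighbor on $C$ at distance 3 from $\hat y$. Then $y$ would be special. So separated ports are nonadjacent. By Claim~\ref{base}, there are no four pairwise separated ports: taken in cyclic order, the second or the fourth would have its position deep in the base of the link between the other two.

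Let $Z$ be the set of positions of ports. Then $G[Z]$ has no stable set of size 4. It is therefore a disjoint union of paths, and $Z$ can be partitioned into at most three cliques, each of size 1 or 2. Let $K$ be one of them. By (\ref{reach}) and Claim~\ref{special}, the upper vertices $c$ with $\hat x_c\in K$ lie in an arc with at most six vertices. Five vertices suffice unless $K$ consists of two positions of clones in $L_{t-1}$. In that case both vertices of $K$ have neighbors in $L_{t-1}$, so $K$ is an edge inside $L_t$.

If $V(C)\subseteq L_t\cup L_{t+1}$, then every vertex of $C$ is upper, and $k\le 3\cdot 6$. If $V(C)\subseteq X\cup L_{t+1}\cup Y$, then $C$ has no edge inside $L_t$, so three arcs with five vertices each cover the upper vertices. Every other vertex of $C$ follows an upper vertex, and hence $k\le 3\cdot(5+1)$. Both bounds contradict $k\ge 19$. This completes the proof of Theorem~\ref{levels}. \qed

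\section{Proof of Theorem~\ref{greedy}}

In this section, $k\ge 9$ and $G\in{\cal O}_k$ is connected and has girth at least 7, and hence at least 8. Let $I=\{v_1,v_2,\ldots\}$ be a greedy set, and let $<$ be the order of the list. Two vertices appended in the same step are nonadjacent, as there is no closed walk of length 5. So $I$ is stable.

For $y\in I\setminus\{v_1\}$, let $\pi(y)$ be the vertex in whose step $y$ was appended, and let $s(y)$ be the unique common neighbor of $y$ and $\pi(y)$. Then $\pi(y)<y$, and $y\le y'$ implies $\pi(y)\le\pi(y')$. For every $v\in I$, the construction gives the following two properties.
\begin{itemize}
\item[(G1)] If $u\notin I$ and $d(u,v)=2$, then $u$ has a neighbor that was listed before the step of $v$ began.
\item[(G2)] If $y\in I\setminus\{v_1\}$ and $d(y,v)=2$, then $\pi(y)\le v$.
\end{itemize}
As $G$ is connected, (G1) implies that every vertex outside $I$ has a neighbor in $I$.

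Suppose that an odd hole $C=c_0\cdots c_{k-1}c_0$ is disjoint from $I$. Let $y_0$ be the first vertex of $I$ with a neighbor on $C$, say $c_0$. By (G1), $c_{-1}$ and $c_1$ have neighbors $y_{-1}$ and $y_1$ that were listed before the step of $y_0$ began. Thus $y_0\ne v_1$, and $\pi(y_i)<y_0\le y_i$ for $i\in\{-1,0,1\}$. Put
$$B=\{v\in I: v<y_0\}\cup\{s(v): v\in I,\ v_1<v<y_0\}\cup\{s(y_{-1}),s(y_0),s(y_1)\}.$$

\begin{claim}\label{B}
$G[B]$ is connected and $B$ is anticomplete to $V(C)$. For $i\in\{-1,0,1\}$, the only neighbor of $y_i$ in $B$ is $s(y_i)$.
\end{claim}
\pf Following $s$ and $\pi$ leads from any vertex of $B$ to $v_1$ inside $B$. The vertices $v<y_0$ have no neighbors on $C$. Every other vertex of $B$ is adjacent to one of them, so it is not on $C$. By (\ref{adj}), no $s(y_i)$ has a neighbor on $C$. Suppose that $s(v)\sim c\in V(C)$ for some $v<y_0$. By (G1) applied to $\pi(v)$, the vertex $c$ has a neighbor in $I$ earlier than $v$, contrary to the choice of $y_0$.

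If $y_i\sim s(v)$ with $v<y_0$, then $\pi(y_i)\le\pi(v)$ by (G2), and $\pi(v)\le\pi(y_i)$ as $v<y_i$. So $\pi(v)=\pi(y_i)$, and $s(v)=s(y_i)$. Finally, an edge $y_is(y_j)$ with $i\ne j$ would lie in a cycle of length at most 6. \qed

\begin{claim}\label{hole}
After reversing the numbering of $C$ if necessary, there is an odd hole $C'$ consisting of the path $y_0c_0c_1y_1$ and a set $D\subseteq B$.
\end{claim}
\pf Let $R$ be an induced $y_{-1}y_1$-path with interior in $B$. It is a link of weight greater than 2, so its base is $c_{-1}c_0c_1$. Let $Q$ be a shortest path in $G[B\cup\{y_0\}]$ from $y_0$ to a vertex with a neighbor $p\in R^*$. Since $R$ contains $s(y_{-1})$ and $s(y_1)$, Claim~\ref{B} shows that $y_{-1}$ and $y_1$ have no neighbors on $Q$. As $C(R)$ has no clone, the only edges between $Q$ and $C(R)$ are $y_0c_0$ and one edge to $p$. So $Q$ forms an induced cycle with each of the two arcs of $C(R)$ between $c_0$ and $p$. One of these cycles is odd, and we may suppose that it contains $c_1$. \qed

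\medskip

By Claim~\ref{B}, $y_0$ and $y_1$ have no neighbors in $B\setminus D$. Let $y$ be the first vertex of $I$ with a neighbor in $\{c_{-2},c_3\}$, and let $g=\pi(y)$. By (G1) applied to $c_{-2}$ and $y_{-1}$, we have $g<y_{-1}$. Hence either $g\in B$, or $\pi(g)\le\pi(y_{-1})<y_0$ and so $\pi(g)\in B$.

The rest of the proof is symmetric under the reflection $c_i\mapsto c_{1-i}$, which exchanges $y_0$ and $y_1$. So we may suppose that $y\sim c_3$. Let
$$L=y\,s(y)\ \mbox{ if } g\in B,\qquad\mbox{and}\qquad L=y\,s(y)\,g\,s(g)\ \mbox{ otherwise.}$$
In the second case $s(y)\ne s(g)$ by (G2). Thus $L$ is a path, it is induced by the girth condition, and its last vertex has a neighbor in $B$. Also $s(y)\ne c_3$, since $g<y$. It follows that $L$ is disjoint from $C$. Let $z$ be the last vertex of $L$ with a neighbor on $C$.

\begin{claim}\label{window}
$\hat z\in\{c_{-1},c_0,c_1,c_2\}$.
\end{claim}
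\pf Suppose not. Consider the subgraph induced by $B$ and the part of $L$ from $z$ onwards, and let $Q$ be a shortest path in it from $z$ to a vertex with a neighbor in $D$. By Lemma~\ref{edge}, $Q$ contains a neighbor of $y_0$ and a neighbor of $y_1$. These lie neither in $B\setminus D$ nor in $I$, so each of them is $s(y)$ or $s(g)$. With $y_0c_0c_1y_1$ they give a closed walk of length 5 or 7, a contradiction. \qed

\medskip

By Claim~\ref{window} and (\ref{adj}), $z$ is $g$ or $s(g)$. Write $\hat z=c_j$ with $-1\le j\le 2$. If $z=g$, then $L[y,z]$ and $c_j\cdots c_3$ form a cycle of length $7-j$, so $j=-1$. If $z=s(g)$, this cycle has length $8-j$, so $j\le 0$. In this case $L$ is a link of weight 5 by (\ref{adj}). Since $5\notin\{3,k-3\}$, Lemma~\ref{weight} again gives $j=-1$.

It follows that $c_{-1}$ has a neighbor $g'\in I$ with $g'\le g$. Indeed, if $z=g$ we take $g'=g$, and if $z=s(g)$ we apply (G1) to $c_{-1}$ and $\pi(g)$. By (G1), $c_{-2}$ has a neighbor that was listed before the step of $g'$ began. This neighbor is earlier than $y$, contrary to the choice of $y$. This completes the proof of Theorem~\ref{greedy}. \qed

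\bigskip

\noindent{\bf Remark.} The only earlier theorem used in our proofs is Theorem~\ref{hepta}, and only for $k=7$. In particular, Theorem~\ref{greedy} gives a new proof of the coloring theorems of \cite{Chen} and \cite{WW}.

We have not proved Conjecture~\ref{conj} for all $k\ge 7$. It remains open for $7\le k\le 17$, where a counterexample must have girth 4 or 6. Theorem~\ref{levels}$(b)$ does not extend to $k=7$. To see this, take the grid on $\{0,1,2,3\}^2$ and join both pairs of opposite corners. An odd cycle uses exactly one of the two new edges. An induced path of the grid cannot pass three times between two consecutive rows or columns, so every induced path between opposite corners has length 6. Hence this graph is in ${\cal O}_7$. However, all vertices of the odd hole $(0,0)(1,0)(1,1)(2,1)(2,2)(3,2)(3,3)$ are at distance 3 from $(0,3)$.

\end{document}
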